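\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ssd}{\geq_{\mathrm{ssd}}}

\begin{document}

\title{Insurance Propensity and the Foundations of Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Insurance propensity is known to characterize risk aversion when probabilities are given. We show that it also determines beliefs when they are not. We study monotone and continuous preferences over monetary payoffs on an atomless state space, with no given probability, no randomizing device, and no independence axiom. An agent is propense to deductible-limit insurance if and only if she reduces payoffs to lotteries through a \emph{convex capacity} and ranks these lotteries in a \emph{strongly risk-averse} way. Once the capacity is stripped of probability weighting, both components are unique. The capacity is a probability if and only if the propensity extends to contracts that may pay more than the loss. One principle thus yields the risk aversion of Rothschild and Stiglitz (1970), the convex beliefs of Schmeidler (1989), and, in its strongest form, the probabilistic sophistication of Machina and Schmeidler (1992).
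\end{abstract}

Since Arrow (1963), Pratt (1964), and Rothschild and Stiglitz (1970), risk aversion has been defined through expectations. Maccheroni, Marinacci, Wang, and Wu (2025), henceforth MMWW, showed that insurance can take their place: an agent is risk averse exactly when she prefers an insurance policy to every other contract with the same distribution. Their theory, like its developments by C\^ot\'e, Wang, and Wu (2025), He, Liu, and Wang (2026), and Whitmeyer (2026), still starts from a probability. It is needed to say when two payoffs have the same distribution, and the agent is assumed to care only about distributions. Yet the probabilities of many insured events are unknown and, as Ellsberg (1961) made clear, agents need not behave as if they had any in mind. In this paper we dispense with the probability, and we derive beliefs together with risk aversion from insurance behavior.

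The only primitive is a preference $\succsim$ over state-contingent payoffs. Say that two risks $w$ and $w'$ are equally distributed for the agent when, at each threshold, she is indifferent between betting that $w$ exceeds it and betting that $w'$ does. Suppose that she holds a policy $f$ written on $w$. \emph{Insurance propensity} says that she would rather face the risk that the policy covers:
\begin{equation}\label{eq:intro}
\underbrace{w+f}_{\text{the policy matches the risk}}\ \succsim\ \underbrace{w'+f}_{\text{same policy, equally distributed risk}}
\end{equation}
No probability appears in this condition.

Our first main result, Theorem \ref{th:main}, shows that (\ref{eq:intro}) holds for deductible-limit policies if and only if
\begin{equation}\label{eq:rep}
f\succsim g\iff \nu_f\succsim^{*}\nu_g
\end{equation}
for all payoffs $f$ and $g$. Here $\nu$ is a convex capacity, $\nu_f$ is the lottery that exceeds each $x$ with probability $\nu(f>x)$, and $\succsim^{*}$ is a preference over lotteries that respects second-order stochastic dominance. The lottery preference may have any functional form, and it may be incomplete. The core of $\nu$ is a set of priors, so insurance behavior reveals both what the agent believes and that she is risk averse.

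Beliefs are also identified. A convex distortion of a convex capacity is again convex, so a capacity may mix ambiguity with probability weighting, a confound stressed by Epstein (1999). We show that every continuous and atomless convex capacity is a convex distortion of exactly one \emph{undistorted} convex capacity (Proposition \ref{prop:least}). With $\nu$ undistorted, the pair $(\nu,\succsim^{*})$ in (\ref{eq:rep}) is unique.

Our second main result, Theorem \ref{th:add}, concerns policies that can overcompensate, such as those paying a fixed sum on a given event. Under a known probability it makes no difference whether these are included. Here it is decisive: (\ref{eq:intro}) holds for them if and only if (\ref{eq:rep}) holds with an \emph{additive} $\nu$. The same is true of the contingency-schedule axiom of MMWW, read with the agent's own notion of equal distribution. That axiom thus implies the existence of the probability that their analysis takes as given.

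Convex capacities were axiomatized by Schmeidler (1989), Gilboa (1987), and Wakker (1990) within Choquet expected utility, where a separability axiom supplies a utility function and a cardinal scale for beliefs. Chateauneuf and Tallon (2002) relate them to diversification in that model. Closer to us, Sarin and Wakker (1994), Gul and Pesendorfer (2020), and Van Oosten and Wang (2025) separate nonadditive beliefs from a general risk preference, calibrating beliefs against a rich family of unambiguous events. We use neither separability nor unambiguous events. The existence of a convex capacity, and its scale, come from (\ref{eq:intro}).

\section{Preliminaries}

\subsection{Uncertainty setting}

Let $(S,\Sigma)$ be a measurable space of states and events. The set $\F$ of \emph{payoffs} consists of the bounded measurable functions $f:S\to\R$, and real numbers stand for sure payoffs. We write $f_n\to f$ when the sequence is uniformly bounded and converges pointwise. The words increasing and decreasing are meant in the weak sense.

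\subsection{Preferences}

The agent has a binary relation $\succsim$ on $\F$. For events, $A\succsim B$ abbreviates $1_A\succsim 1_B$: she prefers to bet on $A$.

\begin{definition}
A binary relation $\succsim$ on $\F$ is a \emph{regular preference} when:
\begin{enumerate}
\item[(i)] it is transitive, and any two events are comparable;
\item[(ii)] $f\geq g$ implies $f\succsim g$, and $1\succ0$;
\item[(iii)] $f_n\succsim g_n$ for all $n$, $f_n\to f$, and $g_n\to g$ imply $f\succsim g$;
\item[(iv)] there is a measurable $U:S\to[0,1]$ such that $A\cup\{U=t\}\sim A$ for all $A\in\Sigma$ and $t\in[0,1]$.
\end{enumerate}
\end{definition}

Condition (iv) is the counterpart of nonatomicity. When $S=[0,1]$, it holds as soon as no single state matters for a bet. Nothing in the definition requires the ranking of events to be additive or the ranking of payoffs to be complete.

\begin{definition}
Two payoffs $f$ and $g$ are \emph{equally distributed for the agent}, written $f\doteq g$, when $\{f>x\}\sim\{g>x\}$ for all $x\in\R$. The preference is \emph{law invariant} when $f\doteq g$ implies $f\sim g$.
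\end{definition}

If bets are ranked by a probability, these are the usual notions. In general, law invariance is the indifference form of the cumulative dominance axiom of Sarin and Wakker (1992).

\subsection{Beliefs and risk attitudes}

Throughout, a \emph{capacity} is an increasing set function $\nu:\Sigma\to[0,1]$, with $\nu(\emptyset)=0$ and $\nu(S)=1$, that is continuous along monotone sequences of events and \emph{atomless}. The last word means that, for some measurable $U:S\to[0,1]$, we have $\nu(A\cup\{U=t\})=\nu(A)$ for all $A$ and $t$. A set function $\nu$ is \emph{supermodular} when
\[
\nu(A\cup B)+\nu(A\cap B)\geq\nu(A)+\nu(B)\qquad\forall A,B\in\Sigma
\]
and a supermodular capacity is called \emph{convex}. Its \emph{core} is the set of probabilities $P\geq\nu$. A \emph{distortion} is an increasing bijection of $[0,1]$.

\begin{definition}
A convex capacity $\nu$ is \emph{undistorted} when $\nu=T\circ\mu$, with $T$ a convex distortion and $\mu$ a convex capacity, implies that $T$ is the identity.
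\end{definition}

One nontrivial unambiguous event is enough for this. Indeed, let $\nu(A)+\nu(A^c)=1$ with $0<\nu(A)<1$. If $\nu=T\circ\mu$ as above, then $T^{-1}$ is concave and $T^{-1}(\nu(A))+T^{-1}(\nu(A^c))\leq1$. So $T^{-1}$ meets the diagonal at an interior point, and it is the identity. In particular, nonatomic probabilities are undistorted.

A \emph{lottery} is a Borel probability on $\R$ with bounded support. A capacity $\nu$ assigns to each payoff $f$ the lottery $\nu_f$ with $\nu_f((x,\infty))=\nu(f>x)$, whose mean is the Choquet integral $\int f\,d\nu$. We write $p\ssd q$ when $\int u\,dp\geq\int u\,dq$ for all increasing concave $u:\R\to\R$.\footnote{The order $\nu_f\ssd\nu_g$ is a form of stochastic dominance with respect to a capacity; see Grigorova (2014).} The lottery $b_t$ pays $1$ with probability $t$ and $0$ otherwise.

\begin{definition}
A \emph{risk preference} is a preorder $\succsim^{*}$ on lotteries such that $b_t\succ^{*}b_s$ for $t>s$, and whose graph is closed under weak convergence with uniformly bounded supports. It is \emph{strongly risk averse} when $p\ssd q$ implies $p\succsim^{*}q$.
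\end{definition}

\section{Insurance and beliefs}

\subsection{Insurance contracts and attitudes}

An agent who faces a risk $w\in\F$, that is, a loss $-w$, ends up with $w+f$ if she holds a contract with net payoff $f\in\F$. Items (i) and (iv) below follow MMWW.

\begin{definition}
Given a risk $w$, a payoff $f$ is:
\begin{enumerate}
\item[(i)] a \emph{deductible-limit insurance}, $f\in\I^{\mathrm{dl}}(w)$, when $f=\min\{(-w-d)^{+},\ell\}-\pi$ with $d,\pi\in\R$ and $\ell\geq0$;
\item[(ii)] a \emph{no-sabotage insurance}, $f\in\I^{\mathrm{ns}}(w)$, when $f=I(-w)$ with $I:\R\to\R$ increasing and $1$-Lipschitz;
\item[(iii)] a \emph{fixed-sum insurance}, $f\in\I^{\mathrm{fs}}(w)$, when $f=\ell\,1_{\{-w\geq d\}}-\pi$ with $d,\pi\in\R$ and $\ell\geq0$;
\item[(iv)] a \emph{contingency-schedule insurance}, $f\in\I^{\mathrm{cs}}(w)$, when $w(s)>w(s')$ implies $f(s)\leq f(s')$.
\end{enumerate}
\end{definition}

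Under a no-sabotage policy the agent never gains from a larger loss. Full, proportional, and deductible-limit policies all have this property, while a fixed-sum policy may lack it. All of them are contingency-schedule insurances.

\begin{definition}
A regular preference is \emph{propense} to a class $\I$ of insurances when, for all $w,w',f\in\F$,
\[
f\in\I(w)\ \text{ and }\ w'\doteq w\implies w+f\succsim w'+f
\]
\end{definition}

This is aversion to basis risk. Of two warehouses whose losses she finds equally distributed, an agent who holds a policy on the first prefers to own the first. MMWW instead keep the risk fixed and exchange the contract. Our form has the advantage that it includes their maintained assumption: each of the four classes contains the null contract, and for $f=0$ the condition is law invariance. Their form appears as point (iii) of both our theorems.

\subsection{Convex beliefs}

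We can now state the first main result.

\begin{theorem}\label{th:main}
The following properties are equivalent for a regular preference $\succsim$:
\begin{enumerate}
\item[(i)] propensity to deductible-limit insurance;
\item[(ii)] propensity to no-sabotage insurance;
\item[(iii)] law invariance, together with $w+f\succsim w+g$ whenever $f\in\I^{\mathrm{dl}}(w)$ and $-g\doteq-f$;
\item[(iv)] there exist an undistorted convex capacity $\nu$ and a strongly risk-averse risk preference $\succsim^{*}$ such that, for all $f,g\in\F$,
\[
f\succsim g\iff\nu_f\succsim^{*}\nu_g
\]
\end{enumerate}
The pair $(\nu,\succsim^{*})$ is unique, and $\nu$ depends only on the ranking of events. Every such pair defines a regular preference.
\end{theorem}

In (iii), the two contracts are equally distributed from the position of the party who writes them. When bets are ranked by a nonatomic probability $P$, uniqueness gives $\nu=P$. The equivalence of (iii) and (iv) is then the deductible-limit characterization of strong risk aversion of MMWW, for monotone preferences.

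The class in (iv) is large. It contains Choquet expected utility with a continuous, strictly increasing, concave utility and a convex capacity. It also contains every combination of an undistorted convex capacity with a strongly risk-averse risk preference of any other kind, such as betweenness or cautious expected utility. For Ellsberg-type beliefs, let $S=[0,1]\times\{1,2\}$, let $P$ be uniform, and, for $\beta\in(0,1]$, put
\[
\nu(A)=(1-\beta)P(A)+\beta\,\mathrm{Leb}\{t:(t,1)\in A\text{ and }(t,2)\in A\}
\]
This capacity is convex and undistorted. It assigns $1/2$ to either half of the first coordinate, but only $(1-\beta)/2$ to either value of the second.

A simple comparison shows where convexity comes from. Let $A\sim B$ and consider the following payoffs.
\[
\begin{array}{c|cccc}
 & A\cap B & A\setminus B & B\setminus A & (A\cup B)^c\\ \hline
w & 3&1&2&0\\
w' & 3&2&1&0\\
f & -1&0&-1&0\\ \hline
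w+f & 2&1&1&0\\
w'+f & 2&2&0&0
\end{array}
\]
Here $w\doteq w'$, and $f$ is a deductible-limit insurance for $w$. So a unit bet on $A\cap B$ plus a unit bet on $A\cup B$ is preferred to two unit bets on $A$. This resembles supermodularity, but it is an ordinal statement about equally likely events. The theorem says that all such statements can be met on a single numerical scale, and that together they generate second-order stochastic dominance on that scale.

The existence of this scale is a real restriction.\footnote{On a finite state space it has little content, as every strictly monotone ranking of events has a supermodular representation (Chambers and Echenique, 2009).} Suppose that bets are ranked by $\min\{P_1,P_2\}$, with $P_1$ and $P_2$ nonatomic and mutually singular. Take $C$ with $P_1(C)=0$ and $P_2(C)=1/2$, and form $A$ and $B$ by adding to $C$ two disjoint $P_2$-null events of $P_1$-probability $1/2$. Then $A\sim B\sim A\cup B\succ A\cap B$, which no convex capacity can represent. A maxmin agent with these two priors is therefore not propense to insurance, even if her preference is convex. Under risk, by contrast, convexity implies strong risk aversion (Dekel, 1989).

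\subsection{Identification}

Uniqueness in Theorem \ref{th:main} rests on a fact about capacities. It is an analogue of the least concave utility of Debreu (1976).

\begin{proposition}\label{prop:least}
Let $\mu$ be a convex capacity. Among the convex capacities that rank events as $\mu$ does, there is a largest one, $\nu$, and it is the only one that is undistorted. For a continuous increasing $T:[0,1]\to\R$, the set function $T\circ\nu$ is supermodular if and only if $T$ is convex.
\end{proposition}

Thus $\mu=T\circ\nu$ splits uniquely into a convex probability weighting $T$, which belongs to the risk preference, and a belief $\nu$. The belief has a direct meaning in terms of premia.

\begin{corollary}\label{cor:fair}
Let $\nu$ be an undistorted convex capacity. Consider all regular preferences that are propense to deductible-limit insurance and rank events as $\nu$ does.
\begin{enumerate}
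\item[(i)] They all prefer $f$ to $g$ if and only if $\nu_f\ssd\nu_g$.
\item[(ii)] They all prefer full insurance of $w$ at premium $\pi$ to no insurance if and only if
\[
\pi\leq\max_{P\in\mathrm{core}(\nu)}\mathbb{E}_P[-w]
\]
\end{enumerate}
\end{corollary}

Point (i) defines increasing risk without probabilities. By (ii), the actuarially fair premium, from which Arrow and Pratt start, becomes a derived quantity: it is the highest premium that all insurance-propense agents with the given ranking of bets accept.

\section{Ambiguity neutrality}

Under a given probability, MMWW show that propensity to deductible-limit insurance already implies propensity to every contingency-schedule insurance. Without one, this implication fails, and it fails precisely when beliefs are not additive.

\begin{theorem}\label{th:add}
The following properties are equivalent for a regular preference $\succsim$:
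\begin{enumerate}
\item[(i)] propensity to fixed-sum insurance;
\item[(ii)] propensity to contingency-schedule insurance;
\item[(iii)] $w+f\succsim w+g$ whenever $f\in\I^{\mathrm{cs}}(w)$ and $g\doteq f$;
\item[(iv)] there exist a nonatomic countably additive probability $P$ and a strongly risk-averse risk preference $\succsim^{*}$ such that, for all $f,g\in\F$,
\[
f\succsim g\iff P_f\succsim^{*}P_g
\]
\end{enumerate}
The pair $(P,\succsim^{*})$ is unique.
\end{theorem}

For risk-averse agents, one insurance axiom therefore does the work of the sure-thing principle of Savage (1954) in producing a probability, as strong comparative probability does in Machina and Schmeidler (1992) and exchangeability in Chew and Sagi (2006).

The reason is that a large fixed sum, paid against a tiny loss, is in effect a bet. Propensity to such a policy forces the agent to rank $A\cup C$ and $B\cup C$ as she ranks $A$ and $B$, where $C$ is the insured event and is disjoint from both. This is what Ellsberg's subjects refuse to do. A no-sabotage policy never reverses the order of two states, and so it leaves room for their behavior.

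\section{Conclusion}

We have derived beliefs and risk aversion from one principle, applied to two kinds of contracts:
\[
\begin{array}{ccc}
\text{propensity to fixed-sum insurance} &\iff& \text{probability and strong risk aversion}\\
\Downarrow & & \Downarrow\\
\text{propensity to deductible-limit insurance} &\iff& \text{convex capacity and strong risk aversion}
\end{array}
\]
In both cases the two components are uniquely identified, and each can be varied freely while the other is held fixed.

Two parts of the theory under risk remain without a counterpart. Theorem \ref{th:main} gives propensity to proportional insurance as a consequence of the representation, but we do not know whether it is sufficient by itself. Nor have we characterized propensity to full insurance, which corresponds to weak risk aversion when a probability is given.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
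\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}

\section{Outline of the proof of Theorem \ref{th:main}}

We slice a payoff into thin horizontal bets and record the distribution of their likelihoods, measured on an arbitrary ordinal scale. Mixing these distributions amounts to mixing comonotonic payoffs, as in the dual theory of Yaari (1987). Insurance propensity makes it an improvement to replace two bets on $A$ by bets on $A\cap B$ and $A\cup B$, when $A\sim B$, whatever the other slices are (Lemma \ref{lm:split}). The two-valued contract used for this adapts one that MMWW use for mean preserving spreads.

These improvements thus belong to the largest subrelation that satisfies independence, a device we borrow from Ghirardato, Maccheroni, and Marinacci (2004) and Cerreia-Vioglio, Dillenberger, and Ortoleva (2015). This subrelation has an expected multi-utility representation, whose utilities are rescalings of likelihood. A tiling argument shows that each of them is supermodular (Lemma \ref{lm:tile}), and a suitable sum of them is a convex capacity that represents the ranking of events. Proposition \ref{prop:least} then identifies them all as convex functions of one capacity, which yields second-order stochastic dominance.

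\section{Proofs and related analysis}

\subsection{Preamble}

We use four known results.
\begin{enumerate}
\item[(K1)] A preorder on the Borel probabilities of a compact metric space that has a weakly closed graph, and is preserved by mixing with a common third probability, is represented by unanimity of expectations over a set of continuous functions (Dubra, Maccheroni, and Ok, 2004).
\item[(K2)] The Choquet integral is additive on comonotonic pairs. For a convex capacity it is superadditive, and it equals the minimum of the expectations over the core (Schmeidler, 1986).
\item[(K3)] For lotteries $p$ and $q$ on $[a,b]$, we have $p\ssd q$ if and only if
\[
\int_a^bT\big(p((x,\infty))\big)\,dx\geq\int_a^bT\big(q((x,\infty))\big)\,dx
\]
for all continuous, increasing, convex $T:[0,1]\to\R$; it suffices to use $T(t)=(t-r)^{+}$ with $r\in[0,1)$. This is the integrated-quantile criterion for $\ssd$ (Shaked and Shanthikumar, 2007, Section 4.A).
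\item[(K4)] Let $\succsim$ be a complete preorder on $\Sigma$ with $A\succsim\emptyset$ for all $A$ and $S\succ\emptyset$. Suppose that $A\succsim B\iff A\cup C\succsim B\cup C$ whenever $C$ is disjoint from $A\cup B$; that $A_n\uparrow A$ and $B\succsim A_n$ imply $B\succsim A$; and that each $A\succ\emptyset$ contains some $B$ with $A\succ B\succ\emptyset$. Then a unique countably additive probability represents $\succsim$ (Villegas, 1964).
\end{enumerate}

Given the function $U$ in the definition of a regular preference or of a capacity, set $S_x=\{U\leq x\}$.

\begin{lemma}\label{lm:scale}
For each regular preference there is a capacity $\kappa$ such that $A\succsim B\iff\kappa(A)\geq\kappa(B)$.
\end{lemma}

\begin{proof}
If $x_n\to x$ monotonically, then $S_{x_n}$ converges to $S_x$ or to $\{U<x\}$, and these two events are indifferent. By passing to monotone subsequences, we see that the complete preorder $S_x\succsim S_y$ on $[0,1]$ is closed. So it has a continuous utility $m$ (Debreu, 1954), which is increasing. Since $S_1=S\succ\emptyset\sim S_0$, we can take $m(0)=0$ and $m(1)=1$.

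For an event $A$, the closed sets $\{x:S_x\succsim A\}$ and $\{x:A\succsim S_x\}$ are nonempty and cover $[0,1]$. Hence $A\sim S_x$ for some $x$, and we put $\kappa(A)=m(x)$. This function represents the ranking of events, so it is increasing and atomless. Let $A_n$ be monotone with limit $A$, and let $A_n\sim S_{x_n}$. Along a subsequence, $x_n$ converges monotonically to some $x$, and then $A\sim S_x$. Thus the monotone sequence $\kappa(A_n)$ tends to $m(x)=\kappa(A)$.
\end{proof}

\begin{lemma}\label{lm:div}
Let $\kappa$ be a capacity.
\begin{enumerate}
\item[(i)] For all events $A,B,C$, the map $(x,y)\mapsto\kappa\big(C\cup(A\cap S_x)\cup(B\cap S_y)\big)$ is continuous on $[0,1]^2$ and equals $\kappa(C)$ at the origin. In particular, every finite chain of events can be enlarged by an event of any prescribed capacity in $[0,1]$.
\item[(ii)] $\kappa(\{x<U\leq x'\}^c)\to1$ uniformly as $x'-x\to0$.
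\end{enumerate}
\end{lemma}

\begin{proof}
Changing an event within $\{U=x\}\cup\{U=y\}$ does not change its capacity. Hence the increasing map in (i) converges to its value at $(x,y)$ along both $(x+\varepsilon,y+\varepsilon)$ and $(x-\varepsilon,y-\varepsilon)$, truncated to the square. So it is continuous. To enlarge a chain, add $\emptyset$ and $S$ and apply the intermediate value theorem between two consecutive members.

If (ii) failed, it would fail along intervals shrinking to some point $x$. For each $\varepsilon>0$, the complements in (ii) would eventually contain $\{|U-x|>\varepsilon\}$. The capacity of this event tends to $\kappa(U\neq x)=1$ as $\varepsilon\downarrow0$, a contradiction.
\end{proof}

Fix a capacity $\kappa$ and numbers $a<b$. Let $\F_{a,b}$ be the set of payoffs with values in $[a,b]$, and let $\Delta$ be the set of Borel probabilities on $[0,1]$. The \emph{layer distribution} $\lambda_f\in\Delta$ of $f\in\F_{a,b}$ is the image of the uniform distribution on $[a,b]$ under $x\mapsto\kappa(f>x)$. Thus
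\begin{equation}\label{eq:layer}
\int\varphi\,d\lambda_f=\frac1{b-a}\int_a^b\varphi(\kappa(f>x))\,dx
\end{equation}
If the events $G_i$ form a finite chain and the weights $c_i\geq0$ sum to one, then
\begin{equation}\label{eq:chain}
f=a+(b-a)\sum_ic_i1_{G_i}\implies\lambda_f=\sum_ic_i\delta_{\kappa(G_i)}
\end{equation}
The map $x\mapsto\kappa(f>x)$ is decreasing and right-continuous, so it is determined by $\lambda_f$. Hence $\lambda_f=\lambda_g$ if and only if $\kappa_f=\kappa_g$. Let $\mathcal D\subseteq\F_{a,b}$ consist of the decreasing functions of $U$.

\begin{lemma}\label{lm:law}
If $f_n\to f$ in $\F_{a,b}$, then $\kappa_{f_n}\to\kappa_f$ and $\lambda_{f_n}\to\lambda_f$ weakly. Every sequence in $\mathcal D$ has a subsequence that converges in $\mathcal D$. As $f$ ranges over $\mathcal D$, $\kappa_f$ ranges over all lotteries on $[a,b]$ and $\lambda_f$ over all of $\Delta$.
\end{lemma}

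\begin{proof}
Continuity of $\kappa$ gives
\[
\kappa(f>x)\leq\liminf\kappa(f_n>x)\leq\limsup\kappa(f_n>x)\leq\kappa(f\geq x)
\]
The outer terms agree except at countably many $x$, which proves the first claim. The second is Helly's selection theorem. As $x\mapsto\kappa(S_x)$ is onto $[0,1]$, formula (\ref{eq:chain}) with events $S_x$ produces all finitely supported lotteries and layer distributions. The first two claims extend this to their weak limits.
\end{proof}

\subsection{On splitting a layer}

Let $\succsim$ be a regular preference and let $\kappa$ be as in Lemma \ref{lm:scale}. If $\succsim$ is law invariant, it induces a preorder $\trianglerighteq$ on $\Delta$ by
\[
\lambda_f\trianglerighteq\lambda_g\iff f\succsim g\qquad\forall f,g\in\F_{a,b}
\]
This preorder has a closed graph: choose representatives in $\mathcal D$, and use Lemma \ref{lm:law} and the continuity of $\succsim$. Define
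\[
\lambda\trianglerighteq^{\circ}\lambda'\iff\theta\lambda+(1-\theta)\rho\trianglerighteq\theta\lambda'+(1-\theta)\rho\qquad\forall\theta\in[0,1],\ \forall\rho\in\Delta
\]
This is a closed preorder, it is contained in $\trianglerighteq$, and it is preserved by mixing. By closedness, it suffices to check the right-hand side for finitely supported $\rho$.

\begin{lemma}\label{lm:split}
Suppose that $\succsim$ satisfies (i) or (iii) of Theorem \ref{th:main}, or is propense to fixed-sum insurance. Then it is law invariant and, for all $a<b$:
\begin{enumerate}
\item[(i)] $\delta_s\trianglerighteq^{\circ}\delta_t$ whenever $s\geq t$;
\item[(ii)] $\frac12\delta_{\kappa(A\cap B)}+\frac12\delta_{\kappa(A\cup B)}\trianglerighteq^{\circ}\delta_{\kappa(A)}$ whenever $A\sim B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Law invariance is either assumed or obtained from the null contract. For (i), realize both mixtures through (\ref{eq:chain}) on the chain $\{S_x\}$ and use monotonicity.

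For (ii), fix $\theta\in(0,1]$ and a finitely supported $\rho=\sum_jp_j\delta_{r_j}$. Set $L=b-a$ and $c=L\theta/2$. By Lemma \ref{lm:div}, enlarge the chain $A\cap B\subseteq A\subseteq A\cup B$ by events $G_j$, and the chain $A\cap B\subseteq B\subseteq A\cup B$ by events $H_j$, with $\kappa(G_j)=\kappa(H_j)=r_j$. Put
\begin{align*}
z&=a+c1_{A\cap B}+c1_{A\cup B}+L(1-\theta)\textstyle\sum_jp_j1_{H_j} & w&=z+c1_B\\
z'&=a+c1_{A\cap B}+c1_{A\cup B}+L(1-\theta)\textstyle\sum_jp_j1_{G_j} & w'&=z'+c1_A
\end{align*}
Since $1_{A\cap B}+1_{A\cup B}=1_A+1_B$, we have
\[
v:=w'-c1_B=a+2c1_A+L(1-\theta)\textstyle\sum_jp_j1_{G_j}
\]
By (\ref{eq:chain}), $\lambda_z=\lambda_{z'}$ and $\lambda_v$ are the two mixtures to be compared. So it suffices to prove that $z\succsim v$ or $z'\succsim v$.

By (\ref{eq:chain}) on $[a,b+c]$, we have $w\doteq w'$. Every event in the sum defining $z$ contains $B$ or is contained in it. Hence there is $y$ with $z\geq y$ on $B$ and $z\leq y$ on $B^c$. Then $w\geq y+c$ on $B$ and $w\leq y$ on $B^c$, so that
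\[
-c1_B=\min\{(y+c-w)^{+},c\}-c=c1_{\{w\leq y\}}-c\ \in\ \I^{\mathrm{dl}}(w)\cap\I^{\mathrm{fs}}(w)
\]
Propensity to either class gives $z=w-c1_B\succsim w'-c1_B=v$.

In the same way, $-c1_A\in\I^{\mathrm{dl}}(w')$. As $c1_A\doteq c1_B$, property (iii) of Theorem \ref{th:main} gives $z'=w'-c1_A\succsim w'-c1_B=v$.
\end{proof}

\subsection{From equally likely events to all events}

\begin{lemma}\label{lm:tile}
Let $\kappa$ be a capacity, let $\varphi:[0,1]\to\R$ be continuous and increasing, and let $\eta>0$. Suppose that
\begin{equation}\label{eq:mid}
2\varphi(\kappa(A))\leq\varphi(\kappa(A\cap B))+\varphi(\kappa(A\cup B))
\end{equation}
whenever $\kappa(A)=\kappa(B)$ and $\kappa(A\cup B)-\kappa(A\cap B)<\eta$. Then $\varphi\circ\kappa$ is supermodular.
\end{lemma}

\begin{proof}
Take arbitrary events $A$ and $B$. For $x,y\in[0,1]$, put
\[
E(x,y)=(A\cap B)\cup((A\setminus B)\cap S_x)\cup((B\setminus A)\cap S_y)
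\]
and let $K=\kappa\circ E$ and $M=\varphi\circ K$. Both functions are increasing and, by Lemma \ref{lm:div}, continuous. For a rectangle $Q=[x,x']\times[y,y']$, set
\[
D(Q)=M(x',y')+M(x,y)-M(x',y)-M(x,y')
\]
We must show that $D([0,1]^2)\geq0$. As $D$ is additive under subdivision, it suffices to consider a rectangle $Q_0=[x_0,\bar x]\times[y_0,\bar y]$ on which $K$ varies by less than $\eta$.

Call a rectangle $Q\subseteq Q_0$ \emph{balanced} when $K(x',y)=K(x,y')$. The events $E(x',y)$ and $E(x,y')$ have intersection $E(x,y)$ and union $E(x',y')$. So (\ref{eq:mid}) gives $D(Q)\geq0$ for balanced $Q$.

We now cut off balanced rectangles, as the Euclidean algorithm cuts off squares. Let $Q_n=[x_n,\bar x]\times[y_n,\bar y]$. If $K(\bar x,y_n)\geq K(x_n,\bar y)$, continuity provides $x_{n+1}\in[x_n,\bar x]$ with
\begin{equation}\label{eq:cut}
K(x_{n+1},y_n)=K(x_n,\bar y)
\end{equation}
and we set $y_{n+1}=y_n$. Otherwise we do the same with the coordinates exchanged. The piece removed is balanced, so $D(Q_n)\geq D(Q_{n+1})$.

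The increasing sequence $(x_n,y_n)$ has a limit $(x^*,y^*)$. By symmetry, we can assume that (\ref{eq:cut}) is used infinitely often. Then $K(x^*,y^*)=K(x^*,\bar y)$, and so
\[
D(Q_0)\geq D([x^*,\bar x]\times[y^*,\bar y])=M(\bar x,\bar y)-M(\bar x,y^*)\geq0\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:least}}

Let $\Phi$ be the set of continuous increasing $\varphi:[0,1]\to\R$ such that $\varphi\circ\mu$ is supermodular. It contains the identity and is stable under increasing affine transformations. By Lemma \ref{lm:tile}, membership in $\Phi$ is equivalent to (\ref{eq:mid}), with $\kappa=\mu$, for all equally likely pairs. So $\Phi$ is also stable under finite maxima. Put
\[
\Phi_1=\{\varphi\in\Phi:\varphi(0)=0,\ \varphi(1)=1\}\qquad\text{and}\qquad\varphi^*=\sup\Phi_1
\]
The supremum can be restricted to those $\varphi$ that dominate the identity.

\medskip\noindent\emph{Step 1: $\varphi^*\in\Phi_1$.} Let $x<x'$ and $N=\{x<U\leq x'\}$. For $\varphi\in\Phi_1$, supermodularity applied to $S_{x'}$ and $N^c$ gives
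\begin{equation}\label{eq:mod}
\varphi(\mu(S_{x'}))-\varphi(\mu(S_x))\leq1-\varphi(\mu(N^c))
\end{equation}
If $\varphi$ dominates the identity, the right-hand side is at most $1-\mu(N^c)$. By Lemma \ref{lm:div}(ii), the corresponding maps $x\mapsto\varphi(\mu(S_x))$ are equicontinuous, so their supremum $x\mapsto\varphi^*(\mu(S_x))$ is continuous. The increasing function $\varphi^*$ is therefore onto $[0,1]$, hence continuous. Inequality (\ref{eq:mid}) passes to suprema, and Lemma \ref{lm:tile} gives $\varphi^*\in\Phi_1$.

\medskip\noindent\emph{Step 2: $\varphi^*(t)<1$ for $t<1$.} By Lemma \ref{lm:div}(ii), there is $k$ such that each of the $k$ events $\{(i-1)/k<U\leq i/k\}$ has a complement of capacity at least $t$. Summing (\ref{eq:mod}) for $\varphi^*$ over these events yields $1\leq k(1-\varphi^*(t))$.

\medskip\noindent\emph{Step 3: if $\psi\in\Phi$ and $\psi\leq\varphi^*$ at two points $r<s$, then $\psi\leq\varphi^*$ on $[r,s]$.} Fix $\varepsilon>0$. Let $\chi=\max\{\psi-\varepsilon,\varphi^*\}$ on $[r,s]$ and $\chi=\varphi^*$ elsewhere. For some $\eta>0$, we have $\chi=\varphi^*$ within distance $\eta$ of $r$ and of $s$. Thus $\chi$ is continuous and increasing, with $\chi(0)=0$ and $\chi(1)=1$. On any interval of length less than $\eta$, it coincides either with $\varphi^*$ or with $\max\{\psi-\varepsilon,\varphi^*\}$, and both belong to $\Phi$. Lemma \ref{lm:tile} gives $\chi\in\Phi_1$, so $\chi\leq\varphi^*$. Now let $\varepsilon\downarrow0$.

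\medskip\noindent\emph{Step 4: conclusion.} Let $r<1$, and let $\psi$ be the affine function that agrees with $\varphi^*$ at $r$ and at $1$. Its slope is positive by Step 2. By Step 3, $\varphi^*(t)\geq\psi(t)>\varphi^*(r)$ for $t>r$. So $\varphi^*$ is a distortion, and $\nu=\varphi^*\circ\mu$ is a convex capacity.

Let $T$ be continuous and increasing. If $T$ is convex, it satisfies (\ref{eq:mid}) with $\kappa=\nu$, so $T\circ\nu$ is supermodular. Conversely, suppose that $\varphi=T\circ\varphi^*\in\Phi$, and let $r<s$. If $\varphi(r)<\varphi(s)$, apply Step 3 to the increasing affine transform of $\varphi$ that agrees with $\varphi^*$ at $r$ and $s$. This shows that $T$ lies below its chord on $[\varphi^*(r),\varphi^*(s)]$. If $\varphi(r)=\varphi(s)$, the same is true by monotonicity. Hence $T$ is convex.

Capacities are onto $[0,1]$, so two that rank events alike differ by a distortion. Any convex capacity $\nu'$ that ranks events as $\mu$ does is therefore $T\circ\nu$ for a convex distortion $T$. Thus $\nu'\leq\nu$, and $\nu'=\nu$ if $\nu'$ is undistorted. Finally, if $\nu=T'\circ\nu'$ with $T'$ a convex distortion and $\nu'$ a convex capacity, then $\nu\leq\nu'\leq\nu$. So $\nu$ is undistorted.\hfill$\square$

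\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:fair}}

\begin{lemma}\label{lm:rep}
Under any of the hypotheses of Lemma \ref{lm:split}, property (iv) of Theorem \ref{th:main} holds.
\end{lemma}

\begin{proof}
For each $a<b$, (K1) provides a set $\Phi_{a,b}$ of continuous functions on $[0,1]$ such that
\[
\lambda\trianglerighteq^{\circ}\lambda'\iff\int\varphi\,d\lambda\geq\int\varphi\,d\lambda'\qquad\forall\varphi\in\Phi_{a,b}
\]
By Lemma \ref{lm:split}, each $\varphi\in\Phi_{a,b}$ is increasing and satisfies (\ref{eq:mid}) whenever $\kappa(A)=\kappa(B)$. By Lemma \ref{lm:tile}, $\varphi\circ\kappa$ is supermodular.

Take first $[a,b]=[0,1]$, so that $\lambda_{1_A}=\delta_{\kappa(A)}$. For $r<s$, the relation $\delta_r\trianglerighteq\delta_s$ fails because $\kappa$ represents the ranking of events. Hence $\varphi(r)<\varphi(s)$ for some $\varphi\in\Phi_{0,1}$. Choose one such function for each rational pair $r<s$, normalize it to run from $0$ to $1$, and average these functions with positive weights. The result is a distortion $\varphi_0$ such that $\mu=\varphi_0\circ\kappa$ is a convex capacity. Let $\nu$ be the undistorted capacity given by Proposition \ref{prop:least}. By that proposition, for all $a<b$ and $\varphi\in\Phi_{a,b}$,
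\begin{equation}\label{eq:T}
\varphi\circ\kappa=T\circ\nu\quad\text{for some continuous, increasing, convex }T
\end{equation}

Define $\nu_f\succsim^{*}\nu_g\iff f\succsim g$. By law invariance and Lemma \ref{lm:law}, this is a well-defined preorder on all lotteries. Choosing representatives in $\mathcal D$ shows that its graph is closed. Moreover, $b_t\succ^{*}b_s$ for $t>s$ because $\nu$ represents the ranking of events. So $\succsim^{*}$ is a risk preference.

Finally, let $\nu_f\ssd\nu_g$, and choose $a<b$ with $f,g\in\F_{a,b}$. By (\ref{eq:layer}), (\ref{eq:T}), and (K3), we have $\int\varphi\,d\lambda_f\geq\int\varphi\,d\lambda_g$ for all $\varphi\in\Phi_{a,b}$. Thus $\lambda_f\trianglerighteq^{\circ}\lambda_g$, and so $f\succsim g$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:main}.} Clearly (ii) implies (i). By Lemma \ref{lm:rep}, each of (i) and (iii) implies (iv).

(iv) $\implies$ (ii) and (iii). Since $\nu_{1_A}=b_{\nu(A)}$, the capacity $\nu$ represents the ranking of events. So $f\doteq g$ means $\nu_f=\nu_g$, and law invariance holds. Let $f\in\I^{\mathrm{ns}}(w)$, $w'\doteq w$, and $-g\doteq-f$. Fix $r\in[0,1)$ and let $\mu=(\nu-r)^{+}/(1-r)$, a convex capacity. The payoffs $w+f$ and $-f$ are increasing functions of $w$, hence comonotonic. By (K2),
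\[
\int(w'+g)\,d\mu\leq\int w'\,d\mu-\int(-g)\,d\mu=\int w\,d\mu-\int(-f)\,d\mu=\int(w+f)\,d\mu
\]
As $r$ is arbitrary, (K3) gives $\nu_{w+f}\ssd\nu_{w'+g}$, and so $w+f\succsim w'+g$. Taking $g=f$ yields (ii), and taking $w'=w$ yields (iii).

By Proposition \ref{prop:least}, the ranking of events determines $\nu$. By Lemma \ref{lm:law}, every lottery is some $\nu_f$, so $\succsim$ then determines $\succsim^{*}$.

Finally, consider the relation defined by any pair $(\nu,\succsim^{*})$. It is transitive and ranks events by $\nu$. This gives comparability of events, $1\succ0$, and condition (iv) of regularity. It is monotone because $f\geq g$ implies $\nu_f\ssd\nu_g$, and it is continuous by Lemma \ref{lm:law}.\hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:fair}.} By Theorem \ref{th:main}, these preferences are exactly those defined by $\nu$ and a strongly risk-averse risk preference. Since $\ssd$ is itself such a risk preference, (i) follows. Full insurance leaves the agent with the sure payoff $-\pi$, and $\delta_{-\pi}\ssd\nu_w$ holds if and only if $-\pi\geq\int w\,d\nu$. Now (ii) follows from (i) and (K2).\hfill$\square$

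\subsection{Proof of Theorem \ref{th:add}}

(iv) $\implies$ (ii) and (iii). Under (iv), $\doteq$ is equality in distribution under $P$. If $f\in\I^{\mathrm{cs}}(w)$, the pair $(w,f)$ is counter-monotonic. Its sum therefore dominates, in the concave order, the sum of any other pair with the same marginals (M\"uller and Stoyan, 2002, Theorem 3.8.2). This gives both properties. Clearly (ii) implies (i).

(i) $\implies$ (iv) and (iii) $\implies$ (iv). We first show that, when $C$ is disjoint from $A\cup B$,
\begin{equation}\label{eq:add}
A\sim B\iff A\cup C\sim B\cup C
\end{equation}

Assume (i), and let $\eta\in(0,1)$. If $A\sim B$, the risks $1_A+\eta1_{C^c}$ and $1_B+\eta1_{C^c}$ are equally distributed, and $1_C$ is a fixed-sum insurance for both. Using propensity in both directions,
\[
1_{A\cup C}+\eta1_{C^c}\sim1_{B\cup C}+\eta1_{C^c}
\]
If $A\cup C\sim B\cup C$, the risks $1_{A\cup C}+\eta1_C$ and $1_{B\cup C}+\eta1_C$ are equally distributed, and $-1_C$ is a fixed-sum insurance for both. Hence $1_A+\eta1_C\sim1_B+\eta1_C$. Letting $\eta\downarrow0$ proves (\ref{eq:add}).

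Assume instead (iii). Both $1_A$ and $1_B$ belong to $\I^{\mathrm{cs}}(1_C)$, which gives one direction of (\ref{eq:add}). Both $1_{A\cup C}$ and $1_{B\cup C}$ belong to $\I^{\mathrm{cs}}(-1_C)$, which gives the other.

Now let $A\succsim B$. By Lemmas \ref{lm:scale} and \ref{lm:div}, some $A'\subseteq A$ satisfies $A'\sim B$. So $A\cup C\succsim A'\cup C\sim B\cup C$. If $A\succ B$, this preference is strict by (\ref{eq:add}). The additivity condition in (K4) therefore holds, and the other conditions follow from regularity and Lemma \ref{lm:div}. Let $P$ be the resulting probability. It is atomless because it represents the ranking of events, so it is an undistorted convex capacity.

Under (i), Lemma \ref{lm:rep} applies directly. Under (iii), the case $w=0$ gives law invariance. Moreover, $-g\doteq-f$ is now equivalent to $g\doteq f$, so (iii) of Theorem \ref{th:main} holds and Lemma \ref{lm:rep} applies again. In both cases we obtain a pair $(\nu,\succsim^{*})$, and $\nu=P$ by Proposition \ref{prop:least}. Uniqueness follows from Theorem \ref{th:main}.\hfill$\square$

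\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Arrow, K. J. (1963). Uncertainty and the welfare economics of medical care. \emph{American Economic Review} 53, 941--973.
\item Cerreia-Vioglio, S., D. Dillenberger, and P. Ortoleva (2015). Cautious expected utility and the certainty effect. \emph{Econometrica} 83, 693--728.
\item Chambers, C. P., and F. Echenique (2009). Supermodularity and preferences. \emph{Journal of Economic Theory} 144, 1004--1014.
\item Chateauneuf, A., and J.-M. Tallon (2002). Diversification, convex preferences and non-empty core in the Choquet expected utility model. \emph{Economic Theory} 19, 509--523.
\item Chew, S. H., and J. S. Sagi (2006). Event exchangeability: Probabilistic sophistication without continuity or monotonicity. \emph{Econometrica} 74, 771--786.
\item C\^ot\'e, B., R. Wang, and Q. Wu (2025). Risk--insurance parity. arXiv:2512.09208.
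\item Debreu, G. (1954). Representation of a preference ordering by a numerical function. In \emph{Decision Processes}. Wiley.
\item Debreu, G. (1976). Least concave utility functions. \emph{Journal of Mathematical Economics} 3, 121--129.
\item Dekel, E. (1989). Asset demands without the independence axiom. \emph{Econometrica} 57, 163--169.
\item Dubra, J., F. Maccheroni, and E. A. Ok (2004). Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory} 115, 118--133.
\item Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \emph{Quarterly Journal of Economics} 75, 643--669.
\item Epstein, L. G. (1999). A definition of uncertainty aversion. \emph{Review of Economic Studies} 66, 579--608.
\item Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory} 118, 133--173.
\item Gilboa, I. (1987). Expected utility with purely subjective non-additive probabilities. \emph{Journal of Mathematical Economics} 16, 65--88.
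\item Grigorova, M. (2014). Stochastic dominance with respect to a capacity and risk measures. \emph{Statistics and Risk Modeling} 31, 259--295.
\item Gul, F., and W. Pesendorfer (2020). Calibrated uncertainty. \emph{Journal of Economic Theory} 188, 105016.
\item He, X., F. Liu, and R. Wang (2026). Diversification preferences and risk attitudes. arXiv:2601.04067.
\item Maccheroni, F., M. Marinacci, R. Wang, and Q. Wu (2025). Risk aversion and insurance propensity. \emph{American Economic Review} 115, 1597--1649.
\item Machina, M. J., and D. Schmeidler (1992). A more robust definition of subjective probability. \emph{Econometrica} 60, 745--780.
\item M\"uller, A., and D. Stoyan (2002). \emph{Comparison Methods for Stochastic Models and Risks}. Wiley.
\item Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica} 32, 122--136.
\item Rothschild, M., and J. E. Stiglitz (1970). Increasing risk: I. A definition. \emph{Journal of Economic Theory} 2, 225--243.
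\item Sarin, R., and P. Wakker (1992). A simple axiomatization of nonadditive expected utility. \emph{Econometrica} 60, 1255--1272.
\item Sarin, R., and P. Wakker (1994). A general result for quantifying beliefs. \emph{Econometrica} 62, 683--685.
\item Savage, L. J. (1954). \emph{The Foundations of Statistics}. Wiley.
\item Schmeidler, D. (1986). Integral representation without additivity. \emph{Proceedings of the American Mathematical Society} 97, 255--261.
\item Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica} 57, 571--587.
\item Shaked, M., and J. G. Shanthikumar (2007). \emph{Stochastic Orders}. Springer.
\item Van Oosten, Z., and R. Wang (2025). Aggregate then evaluate. arXiv:2512.03396.
\item Villegas, C. (1964). On qualitative probability $\sigma$-algebras. \emph{Annals of Mathematical Statistics} 35, 1787--1796.
\item Wakker, P. (1990). Characterizing optimism and pessimism directly through comonotonicity. \emph{Journal of Economic Theory} 52, 453--463.
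\item Whitmeyer, M. (2026). By law, every zero-mean risk is the difference of two equally distributed risks. arXiv:2607.05460.
\item Yaari, M. E. (1987). The dual theory of choice under risk. \emph{Econometrica} 55, 95--115.
\end{list}

\end{document}
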